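\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{AL}{Non-archimedean Ax-Lindemann Theorem}
\numberwithin{equation}{section}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Non-archimedean existential closedness]{\bf A non-archimedean Picard Theorem and existential closedness for the uniformization of arbitrary abelian varieties}
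\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety, with any type of reduction, over a complete algebraically closed non-archimedean field of characteristic zero. We show that a strictly transcendental analytic map of generic rank $\dim A$ from an algebraic variety to $A$ takes every value on a Zariski dense set. We also prove the analogue of Zilber's Exponential-Algebraic Closedness conjecture for the Raynaud uniformization of $A$. The non-archimedean Ax-Lindemann theorem of Huynh, Sun and Xie is a special case.
\end{abstract}
\maketitle

\section{\bf Introduction}

By the work of Ax \cite{Ax71,Ax72}, the exponential map of a complex abelian variety sends an irreducible algebraic variety onto a Zariski dense subset of a coset of an abelian subvariety. Let $\bF$ be a complete algebraically closed non-archimedean field of characteristic zero, with nontrivial valuation. After the work of Chambert-Loir and Loeser \cite{CL} on Mumford curves, Huynh, Sun and Xie \cite{HSX} obtained the following counterpart.

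\begin{AL}
Suppose that $A$ is a totally degenerate abelian variety over $\bF$, uniformized by $p:(\Gm^g)^{\an}\to A^{\an}$. For irreducible $X\subset\Gm^g$, the set $p(X)$ is Zariski dense in a coset of an abelian subvariety.
\end{AL}

This tells us which subvarieties \emph{contain} $p(X)$. A finer question is which subvarieties \emph{meet} $p(X)$, and more generally which algebraic equations in $x$ and $p(x)$ can be solved. For the complex exponential, the expected answer is Zilber's Exponential-Algebraic Closedness conjecture \cite{Zil}; see \cite{BK} for its variants. It is open. For tori or abelian varieties, the known cases include varieties that dominate the Lie algebra \cite{BM,AKM}, products with a linear space \cite{Ga1,Ga2} and, for tori, varieties lying over a curve \cite{MM}. The closest non-archimedean result is due to Eterovi\'c and Vermeulen \cite[Theorem 1.3]{EV}. They solve such systems for powers of a Tate curve over $\mathbb C_p$, up to an error taken from a prescribed dense set.

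We solve these systems exactly, and without assuming total degeneracy. Every abelian variety $A$ over $\bF$ has a Raynaud uniformization $p:E^{\an}\to A^{\an}$, where $E$ is an extension of an abelian variety with good reduction by a torus. An abelian subvariety $B$ is uniformized by an algebraic subgroup $\wt B\subset E$. An irreducible closed subvariety $V\subset E\times A$ is called
\begin{itemize}
\item \emph{free} if for every $B\ne A$, the closure of its image in $E/\wt B$ is not complete;
\item \emph{rotund} if for every $B$, its image in $E/\wt B\times A/B$ has dimension at least $\dim A/B$.
\end{itemize}
When $E$ is a torus, ``not complete'' means ``not a point''.

\begin{thm}[Existential closedness]\label{thm-A}
Let $A$ be any abelian variety over $\bF$, and let $V\subset E\times A$ be an irreducible closed subvariety. If $V$ is free and rotund, then
\[
\{(x,a)\in V(\bF): p(x)=a\}
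\]
is Zariski dense in $V$. Conversely, if this holds for all translates of $V$, then $V$ is free and rotund.
\end{thm}

Taking $V=X\times Y$ gives the following statement, in which $X/\wt B$ and $Y/B$ denote the closures of the images in the quotients.

\begin{cor}\label{cor}
Let $X\subset E$ and $Y\subset A$ be irreducible closed subvarieties. Suppose that for every abelian subvariety $B\neq A$, the variety $X/\wt B$ is not complete and $\dim X/\wt B+\dim Y/B\ge\dim A/B$. Then $p(X)\cap Y$ is Zariski dense in $Y$.
\end{cor}

To recover the theorem of \cite{HSX}, translate $X$ through the origin, replace $A$ by the smallest $B$ with $X\subset\wt B$, and take $Y=A$. If $A$ is simple, the corollary says that the image of a non-complete variety $X$ meets every subvariety of codimension at most $\dim X$.

The same method applies to arbitrary analytic maps. Condition (2) below corresponds to the strict transcendence used in \cite{HSX}.

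\begin{thm}[Picard Theorem]\label{thm-B}
Let $V$ be a smooth connected quasi-projective variety and $A$ an abelian variety over $\bF$, and let $f:V^{\an}\to A^{\an}$ be analytic. Then $f^{-1}(a)$ is Zariski dense in $V$ for every $a\in A(\bF)$ if and only if
\begin{enumerate}
\item $df$ is surjective at some point, and
\item for no abelian subvariety $B\ne A$ is the induced map $V\to A/B$ algebraic.
\end{enumerate}
In particular, such a map omits no value.
\end{thm}

The proofs go by induction on the number of equations. We solve some of the equations on a boundary stratum of $V$, and the others near that stratum, by comparing zeros and poles on analytic curves. This yields so many solutions that Ax's lemma controls their Zariski closure. Looking for solutions near the boundary is familiar from \cite{BM,Ga2}. The difficulty is to find a stratum on which the system stays free. We get it by minimizing a function of filtrations, an idea borrowed from algorithms for the degree of a determinant \cite{Mur,Hir}. Characteristic zero is used throughout, and we claim nothing over $\mathbb C$.

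Section~\ref{sec2} collects background. Section~\ref{sec3} develops the three tools just mentioned. Section~\ref{sec4} contains the induction and the proofs of Theorems~\ref{thm-A} and~\ref{thm-B}.

\section{\bf Uniformization, subanalytic sets and Ax's lemma}\label{sec2}

An \emph{extension} of $\bF$ is a complete algebraically closed valued extension. Analytic spaces are reduced separated rigid spaces, and compact means quasi-compact. Points are classical unless called Berkovich points. A rigid space that has a point over an extension has an $\bF$-point, so we may extend $\bF$ when solving equations. We assume that $v=-\log|\cdot|$ maps $\bF^*$ onto $\R$.

Semiabelian varieties are written additively, except for $\Gm^r$. Their \emph{subgroups} are connected and algebraic; there are countably many. We write $T_G$ for the maximal torus of $G$, and view tangent spaces inside $\Lie G$. For irreducible $V\subset G$, let $G_V$ be the subgroup generated by $V-V$. For a subgroup $H$, let $V/H$ be the closure of the image of $V$ in $G/H$, and put $f_V(H)=\dim V-\dim V/H$.

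\subsection{Uniformization}
We use \cite{BL}, \cite[\S4]{Ray} and \cite[\S6.5]{Ber}. A \emph{Raynaud group} is a semiabelian variety $Q$ such that $Q/T_Q$ has good reduction. Its subgroups and quotients are Raynaud groups. Let $N_Q$ be the real cocharacter space of $T_Q$. The valuation extends to a functorial surjective homomorphism $v:Q(\bF)\to N_Q$, and preimages of cubes are compact. A subset of $Q$ is \emph{bounded} if its image in $N_Q$ is.

On Berkovich points, $v$ has a continuous section, the \emph{skeleton}, on which $Q(\bF)$ acts through $v$ by translations. Over $0$, it is the point that reduces to the generic point of the special fiber. Hence, over any extension, the set of points lying above a given point of the skeleton is stable under the kernel of reduction, which is an open subgroup.

Every semiabelian variety has a uniformization $p:\wt G^{\an}\to G^{\an}$ by a Raynaud group containing $T_G$. Its kernel $\Gamma_G$ is embedded discretely by $v$, and
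\[
N_{\wt G}=N_{T_G}\oplus\R\,v(\Gamma_G).
\]
Analytic homomorphisms lift to algebraic homomorphisms of the covers. A surjective algebraic homomorphism $G\to G'$ sends $\Gamma_G$ onto a subgroup of finite index of $\Gamma_{G'}$. Dividing by a subtorus does not change $\Gamma_G$.

\subsection{Subanalytic sets and limits}
Lipshitz's subanalytic sets include the graphs of algebraic maps and of analytic maps on compact spaces. They are stable under first-order definitions and compatible with extensions. We need the following facts \cite{Lip,LR1,LR2,Mar}.
\begin{enumerate}
\item[(S1)] They have a dimension, which satisfies the fiber dimension formula. The frontier $\overline S\setminus S$ has smaller dimension than $S$. Subanalytic functions are continuous on the pieces of a finite subanalytic partition.
\item[(S2)] In a subanalytic family of sets, the number of isolated points is bounded.
\item[(S3)] If $S\subset\bF^n\times(\bF^*)^m$ is subanalytic, its image in $\bF^n\times\R^m$ is a finite boolean combination of conditions $\langle a,\rho\rangle\le v(g(x))$, with $a\in\mathbb Z^m$ and $g$ subanalytic. If $\dim S_x<m$, then $v(S_x)$ has empty interior.
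\end{enumerate}
The \emph{rank} of an analytic map on a compact space is the dimension of its image. On an irreducible space it is the generic rank of the differential.

Fix a nonprincipal ultrafilter on $\mathbb N$; ``almost all'' and ``limit'' refer to it. Bounded sequences in $\bF$, modulo those tending to $0$, form an extension $\bK$. A sequence of points of a compact space $X$ has a limit in $X(\bK)$, and limits commute with analytic maps.

\subsection{Ax's lemma}
The next lemma is a form of the results of \cite{Ax71,Ax72}, and the proof is Ax's. It also holds over $\mathbb C$.

\begin{lem}\label{ax}
Let $G$ be semiabelian and let $\varphi:\Lie G\to\fq$ be linear.
\begin{enumerate}
\item Let $y$ be an analytic map from a polydisc to $G$, with Zariski closure $W$. If $\varphi\circ dy$ has the same image $\fb$ at all points, then $\varphi(T_wW)=\varphi(\Lie G_W)$ for general $w\in W$.
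\item For irreducible $V\subset G$ and general $x\in V$,
\[
\dim(T_xV\cap\ker\varphi)=\max_H\big(f_V(H)-\dim\varphi(\Lie H)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\omega_i$ be a basis of the invariant forms on $G_W$ that vanish on $\mathfrak h=\Lie G_W\cap\varphi^{-1}(\fb)$. Since $W-W$ generates $G_W$, they are $\bF$-linearly independent on $W$. Suppose that they are dependent over $\bF(W)$. Take a shortest relation $\sum g_i\omega_i=0$, with some $g_i=1$, in the K\"ahler differentials of the field of meromorphic functions on the polydisc. Each $\omega_i$ is closed and is annihilated by every coordinate derivation $\partial$. The Lie derivative gives the shorter relation $\sum\partial(g_i)\omega_i=0$. So the $g_i$ are constant, a contradiction. Hence $T_wW+\mathfrak h=\Lie G_W$ for general $w$. At such a point in the image of $y$ we also have $\varphi(T_wW)\supset\fb$.

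(2) The inequality $\ge$ is clear. For the other, apply (1) with $\fb=0$ to the germ $Z$ of the leaf of $\ker\varphi$ through a very general point of $V$. This gives $f_V(G_W)\ge\dim W\ge\dim Z+\dim\varphi(\Lie G_W)$.
\end{proof}

\section{\bf Large families, counting on curves and boundary strata}\label{sec3}

\subsection{Large families of solutions}\label{large}
Let $Q$ be a Raynaud group, and let $\Lambda\subset Q(\bF)$ be a finitely generated group such that $v:\Lambda\otimes\R\to N_Q$ is onto. Fix a norm on $\Lambda\otimes\R$ and a subtorus $D\subset Q$. Put $\cN=v^{-1}(N_D)\subset\Lambda\otimes\R$, and write $\gamma''$ for the image of $\gamma$ in $Q/D$.

A \emph{tube} is the set of elements of $\Lambda$ within a given distance of $\cN$. Its image in $Q/D$ is bounded. A subset $P$ of a tube is \emph{$R$-dense} in a subset of $\cN$ if each point of the latter is within $R$ of $P$. It is \emph{large} if, for some $R$, it is $R$-dense in arbitrarily large balls of $\cN$. This adapts the notion of a piecewise syndetic set.

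If $P_1$ is not large, then big enough balls of $\cN$ contain points as far from $P_1$ as we like. So removing $P_1$ from a large set leaves a large set, with the same $R$. In particular, some piece of any finite partition of a large set is large.

We use the following \emph{limit construction}. Let $\psi:X\to Q/D$ be analytic with $X$ compact, and let $\psi(x_\gamma)=\gamma''$ for $\gamma$ in a large set $P$. Let $P_1,P_2,\dots\subset P$ be sets that are not large. There are $R$ and $\gamma_n\in P$, at distance $>n$ from $P_1\cup\dots\cup P_n$, such that $P-\gamma_n$ is $R$-dense in the ball of radius $n$ about $0$. Then
\[
J=\{\gamma:\gamma_n+\gamma\in P\text{ for almost all }n\}
\]
is $R$-dense in all of $\cN$. For $\gamma\in J$, the point $\lim x_{\gamma_n+\gamma}\in X(\bK)$ is mapped to $\gamma''$ by $\psi-\lim\gamma_n''$.

Let $d$ be the least rank of a map $\psi$ as above, over all extensions of $\bF$ and all large sets $P$.

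\begin{lem}\label{orbit}
After extending $\bF$, there is a subspace $\fb''\subset\Lie(Q/D)$ of dimension $d$ with the following property. For every tube there are a smooth compact space $\Sigma$ and a map $\psi:\Sigma\to Q/D$, whose image contains that of the tube, such that $d\psi$ takes values in $\fb''$.
\end{lem}

\begin{proof}
Among the maps $\psi:X\to Q/D$ of rank $d$ as above, choose one with $\dim X$ minimal and $X$ irreducible. No proper closed analytic subset contains a large set of the $x_\gamma$. So we may assume that they lie in the locus $X^\circ$ where $X$ is smooth and $d\psi$ has rank $d$. After a modification of $X$, the Gauss map $g(x)=\operatorname{im}d\psi_x$ extends from $X^\circ$ to $X$.

For $\beta\in\Lambda$, consider $\{(x,x'):\psi(x')=\psi(x)+\beta''\}$. Take an irreducible component containing a point of $X^\circ\times X^\circ$ with $g(x)\ne g(x')$. At its general points $d\psi$ takes values in $g(x)\cap g(x')$, so $\psi$ has rank $<d$ on it. Therefore
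\[
\{\gamma\in P:\ \gamma+\beta\in P,\ g(x_{\gamma+\beta})\ne g(x_\gamma)\}
\]
is not large. Apply the limit construction to these countably many sets. All the limit points lie in one fiber of $g$. By minimality this fiber is $X_{\bK}$, so $g$ is constant. Finitely many translates of $J$ cover any given tube. Take for $\Sigma$ a disjoint union of copies of a resolution of $X_{\bK}$, with the corresponding translates of $\psi$.
\end{proof}

From now on we take $\bF$ so big that Lemma~\ref{orbit} holds for all the countably many subtori of all quotients of $Q$. This property persists under extension.

\begin{lem}\label{tight}
Let $Z$ be compact and irreducible, and let $\psi:Z\to Q/D$ have rank $\le d$. Let $h_1,\dots,h_m$ be meromorphic functions such that $(\psi,h)$ has generic rank $<d+m$. Suppose that $\psi(z_\gamma)=\gamma''$ for a large set of $\gamma$, with all $h_i$ regular and nonzero at $z_\gamma$. Then, for some $a\in\mathbb Z^m\setminus\{0\}$, the numbers $v(h^a(z_\gamma))$ are bounded on a large subset.
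\end{lem}

\begin{proof}
Apply (S3) to the image of $(\psi,h)$, and let $\mathcal A$ be the finite set of nonzero vectors $a$ that occur. By (S1), there is an open set $U\subset\psi(Z)$, with complement of dimension $<d$, on which the functions $v(g)$ in (S3) are locally constant and over which the fibers of this image have dimension $<m$. Over $x\in U$, the vector $v(h)$ lies on one of the hyperplanes $\langle a,\rho\rangle=v(g(x))$ with $a\in\mathcal A$. So $\min_{a\in\mathcal A}|v(h^a)|$ is locally bounded over $U$.

Modify $Z$ so that the $h^a$, $a\in\mathcal A$, become maps to $\mathbb P^1$. Let $Z_\infty$ be the closed analytic subset where they all lie in $\{0,\infty\}$. Then $\psi(Z_\infty)$ misses $U$, so $\psi$ has rank $<d$ on $Z_\infty$. If the lemma fails, none of the sets $\{\gamma:\min_a|v(h^a(z_\gamma))|\le n\}$ is large. The limit construction then produces points of $Z_\infty$, contradicting the definition of $d$.
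\end{proof}

Let $G$ be semiabelian, and let $\phi:\wt G\to Q$ be a homomorphism with finite kernel on $T_G$. Fix $q\in Q$ and a subtorus $T'\subset T_G$, and take $D=\phi(T')$. A \emph{large family along $T'$} is a family of points $y_\gamma\in\wt G$, indexed by a large set and bounded in $\wt G/T'$, with
\[
\phi(y_\gamma)=q+\gamma .
\]
It is \emph{generic in} an irreducible variety $V\subset G$ if all $p(y_\gamma)$ lie in $V$ and no large subfamily lies over a proper closed subset of $V$.

Given a tube and a compact domain $\Omega\subset\wt G/T'$, take $\Sigma$ from Lemma~\ref{orbit} and form the compact space
\[
\{(y,\sigma)\in\Omega\times\Sigma:\ \phi(y)=q''+\psi(\sigma)\}.
\]
Let $\cZ^\circ$ be the pull-back to it of the torsor $\wt G\to\wt G/T'$. Let $\cZ\supset\cZ^\circ$ be the associated bundle with fiber $(\mathbb P^1)^{\dim T'}$. It is compact, and all solutions with the given bounds lift to $\cZ^\circ$. The bundle is pulled back from an algebraic bundle over $G/T'$. So subvarieties of $G$ give closed analytic subsets of $\cZ$, and rational functions give meromorphic ones.

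\begin{pro}\label{generic}
Let $Z\subset\cZ$ be an irreducible closed analytic subset containing lifts of a large family $(y_\gamma)$. Let $W$ be the Zariski closure of the image of $Z^\circ=Z\cap\cZ^\circ$ in $G$.
\begin{enumerate}
\item We have $d\phi(T_wW)=d\phi(\Lie G_W)$ for general $w\in W$. The image of $Z^\circ$ in $\wt G$ lies in one coset of $\wt G_W$, and $T'\subset G_W$.
\item Suppose that $d\phi$ is injective on the general tangent space of $W$. Then the family is generic in $W$. For each nonzero rational function $h$ on $W$, there is a rational linear form $\ell$ such that $v(h(p(y_\gamma)))=\ell(v(y_\gamma))+O(1)$ on a large subfamily.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\fb\subset\Lie Q$ be the preimage of $\fb''$. On $Z^\circ$, the differential of $\phi$ takes values in $\fb$. After passing to a piece of a finite affinoid cover of $\Sigma$, an irreducible component and a large subfamily, we can trivialize $Q\to Q/D$ by fiber coordinates $t=(t_i)$. Their valuations give $v(\gamma)$ up to $O(1)$. This changes neither generic ranks nor $W$. No nontrivial monomial in $t$ has bounded valuation on a large set. By Lemma~\ref{tight}, $\phi$ therefore has generic rank $\dim\fb$ on $Z^\circ$.

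The first claim of (1) follows from Lemma~\ref{ax}(1), applied to a small polydisc in $Z^\circ$. The second holds because $Z^\circ$ is connected. It implies the third, since a linear form that is constant on the $v(y_\gamma)$ vanishes on $N_{T'}$.

In (2), the image of $Z^\circ$ in $\wt G$ has dimension $\dim\fb$. The part of it over a proper closed subset of $W$ lies in the frontier of the rest, so has smaller dimension. By the first paragraph, that part contains no large subfamily. Finally, Lemma~\ref{tight} applies to $(t,h)$, and the monomial it provides must involve $h$.
\end{proof}

\subsection{A counting argument on curves}
Let $C$ be an abelian variety and $H$ a Raynaud group. Let $\iota:H\to\wt C$ be a homomorphism with finite kernel, and $\chi:H\to\Gm^r$ a homomorphism. Identify $N_H$ with $\R^k$ by a basis of cocharacters, and put $H_n=v^{-1}([-n,n]^k)$.

Let $(Y_x)$ be a flat family of closed subschemes of $C$, of pure dimension $\dim C-\dim H$, over an irreducible projective variety $\overline\cX$. Assume that some $Y_x$ is smooth and transverse to $\Lie H$ at some point. For $b=(x,c)\in\mathcal B:=\overline\cX\times C$, put $Y_b=Y_x+c$.

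\begin{pro}\label{local}
Consider a subanalytic family of analytic maps $\sigma:\Delta\to\mathcal B$, where the $\Delta\subset\bF^r$ are closed polydiscs about $0$ of varying radius. There is $R$ with the following property. For every $\sigma$, and every $\zeta_0\in(\bF^*)^r$ that is small enough in terms of the radius of $\Delta$, some $h\in H_R$ satisfies
\[
p\iota(h)\in Y_{\sigma(\zeta_0\chi(h))}.
\]
\end{pro}

We first recall the slope formula \cite{Ber,Thu,BPR}. A smooth analytic curve $\Xi$ has a locally finite skeleton, a metric graph whose open edges correspond to annuli. We refine it so that it is adapted to given analytic domains and has an infinite edge at each zero and pole of a given meromorphic function $f$. Then $v(f)$ is affine on each edge, with integer slope, and the slope towards a zero or pole is its order. The outgoing slopes sum to zero at each vertex off the boundary. Where the slope is $m\ne0$, a general equation $f=c$ with the corresponding valuation has $|m|$ distinct solutions in the annulus.

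Below, $\Xi$ is the normalization of a union of one-dimensional components of an analytic set $\Xi_0$ that maps to a Raynaud group. A \emph{cell} is the part lying over a unit cube. After translation to a fixed cube, the cells of $\Xi_0$, with the function $f$, will belong to one subanalytic family. For general $c$, the solutions above are isolated points of $\Xi_0\cap\{f=c\}$. Moreover, the group is covered by finitely many analytic domains on which the coordinates $v_i$ of $v$ are valuations of subanalytic units. So (S2) gives a constant $M$, depending only on the family, with the following property.
\begin{itemize}
\item[($*$)] Let $w$ be $v(f)$ or some $v_i$. At the inner points of edges that lie in one cell and have a given value of $w$, the absolute slopes of $w$ add up to at most $M$.
\end{itemize}

Note also that, by (S1), for fixed $x$ the set $\{h:p\iota(h)\in Y_x+c\}$ is discrete for all $c$ outside a meager subset of $C$.

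\begin{lem}\label{positive}
After extending $\bF$, there is $b_0\in\mathcal B$ such that $\{h:p\iota(h)\in Y_{b_0}\}$ is discrete and has $\gg n^k$ points in $H_n$ for large $n$.
\end{lem}

\begin{proof}
Let $Y=Y_x$ be a transverse member and $\wt Y=p^{-1}(Y)$. The projection $\pi:\wt Y\to Q'=\wt C/\iota(H)$ is \'etale at some point $y_0$. We claim that its image is dense for the valuation topology, over every extension.

Given $a\ne\pi(y_0)$ in $Q'$, take a smooth irreducible closed curve through both points. On its completion, take a function $f$ that vanishes at $\pi(y_0)$ and has $a$ as its only pole. Let $\Xi$ be the normalization of the component through $y_0$ of the preimage of this curve. It has no boundary, and $v$ is proper on it. If $f$ has a pole on $\Xi$, we are done. Otherwise, start from a zero of $f$ and follow edges along which $v(f)$ decreases. This path can always be continued, so it leaves every compact set. By ($*$), $v$ moves with bounded speed, so the path has infinite length beyond any of its vertices. Slopes are integers, so $v(f)\to-\infty$. This proves the claim.

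It follows that the Berkovich image of $\wt Y$ contains the skeleton of $Q'$. By Baire's theorem, the image of some compact domain $\wt Y_0\subset\wt Y$ contains a nonempty open subset $O$ of the skeleton. Over an extension, choose $c\in\wt C$ lying above a point of $O$. By moving $c$ slightly, we make the solution set for $b_0=(x,-p(c))$ discrete.

If $\gamma\in\Gamma_C$ and $v(\gamma)$ is close enough to $\iota(N_H)$, then $c+\gamma$ also lies above $O$. So $c+\gamma+\iota(h)\in\wt Y_0$ for some $h$, and $\iota(v(h))=-v(\gamma)+O(1)$. By uniform recurrence of linear flows on the real torus $N_{\wt C}/v(\Gamma_C)$, every point of $\iota(N_H)$ is within bounded distance of such a $v(\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
We use two kinds of parameter curve $\mathcal D$. The first is a smooth connected projective curve, with a function $f$ that vanishes at $\tau_1$ and has $\tau_0$ as its only pole. The second is the disc $|\tau|\le2$, with $f=\tau/(\tau-1)$, $\tau_1=0$ and $\tau_0=1$; here $v(f)=0$ near the boundary. Let $b:\mathcal D\times H_{n+2}\to\mathcal B$ be analytic, and put
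\[
\Xi_0=\{(\tau,h):p\iota(h)\in Y_{b(\tau,h)}\}.
\]
Let $\nu_n(\tau)\le\infty$ be the number of its points in $\{\tau\}\times H_n$. If the fiber over $\tau_1$ is discrete, we claim that
\begin{equation}\label{flux}
\nu_n(\tau_1)\le M'\big(\nu_{n+1}(\tau_0)+n^{k-1}\big),
\end{equation}
where $M'$ depends only on a subanalytic family containing the cells.

By flatness, every component of $\Xi_0$ has dimension at least $1$. Let $\Xi$ normalize the one-dimensional components on which $\tau$ is not constant. Each point over $\tau_1$ gives a zero of $f$ on $\Xi$. Cut the skeleton along the faces of $[-\rho,\rho]^k$, for general $\rho\in(n,n+1)$. The number of zeros minus the number of poles inside is, up to sign, the sum of the slopes of $v(f)$ at the cuts. The faces meet $O(n^{k-1})$ unit cubes. By ($*$), the number of cuts in a cell and the slope at each cut are bounded, and so is the total order of the poles over one point of $\Xi_0$. This proves \eqref{flux}.

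Choose a small general $\beta\in\Lie C$, so that the solution set for $b_1=\sigma(0)+\exp\beta$ is discrete. Any two points of $\mathcal B$ are joined by an irreducible curve of bounded degree, whose normalization carries a function $f$ of bounded degree as above. So \eqref{flux} and Lemma~\ref{positive} give $\gg n^k$ solutions for $b_1$ in $H_{n+1}$, uniformly in $b_1$. Now apply \eqref{flux} on the disc, with
\[
b(\tau,h)=\sigma(\tau\zeta_0\chi(h))+\exp((1-\tau)\beta).
\]
We obtain $\nu_{n+2}(1)>0$ for a large $n$ that does not depend on $\sigma$ or $\zeta_0$.
\end{proof}

\subsection{Choice of a boundary stratum}

\begin{pro}\label{stratum}
Let $V\subset G$ be irreducible and closed, with $G_V=G$. Let $\varphi:\Lie G\to\fq\ne0$ be linear, injective on $\Lie T_G$ and bijective on the general tangent space of $V$. After replacing $G$ by an isogenous cover and $V$ by a component of its preimage, we can find:
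\begin{itemize}
\item a decomposition $G=C\times G'$, with $C$ an abelian variety;
\item a smooth projective model $\overline\cX$ of $V'=V/C$, over which the general fibers of $V\to V'$ extend to a flat family $Y_x\subset C$;
\item an affine open set $\cX\subset\overline\cX$, and functions $z_1,\dots,z_r$ on it ($r\ge0$), with nonempty irreducible common zero set $S$,
\end{itemize}
such that the following hold.
\begin{enumerate}
\item[(a)] Where $z_1\cdots z_r\ne0$, the map to $V'$ is $\lambda(z)+u$, for a homomorphism $\lambda:\Gm^r\to T_G$ and a morphism $u:\cX\to G'$.
\item[(b)] The space $\fl=\varphi(\Lie C+d\lambda(\bF^r))$ is nonzero, and $T_aY_x\oplus\bF^r\to\fl$ is bijective for general $(x,a)$.
\item[(c)] The forms $dz_i$ and the coordinates of $\varphi\circ du\bmod\fl$ form a coframe on $\cX$.
\item[(d)] $T_G$ is the sum of the maximal torus of $G_{u(S)}$ and a torus whose Lie algebra $\varphi$ maps into $\fl$.
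\end{enumerate}
\end{pro}

\begin{proof}
The statement is algebraic, so we may work over $\mathbb C$. Write $F^\bullet$ for the Hodge filtration. There is a functorial splitting $\Lie G=\Lie T_G\oplus\mathfrak k_G$, where $\mathfrak k_G$ is the annihilator of the invariant forms whose class lies in $F^1\cap\overline{F^1}$.

\emph{Step 1: a minimal filtration.} Consider increasing filtrations $(G_i)_{i\in\mathbb Z}$ by subgroups, running from $0$ to $G$. Put $T_i=T_{G_i}$ and
\[
\fl_i=\varphi(\Lie(G_i+T_{i+1})),\qquad
\Phi(G_\bullet)=\sum_i\big(\dim\fl_i-f_V(G_i)\big).
\]
The terms are nonnegative and almost all zero. Choose a filtration minimizing $\Phi$.

Let $\gr G=\prod G_i/G_{i-1}$. Define $\gr\varphi:\Lie\gr G\to\bigoplus\fl_i/\fl_{i-1}$ by the maps
\[
\mathfrak k_{G_i/G_{i-1}}\cong\Lie\big(G_i/(G_{i-1}+T_i)\big)\to\fl_i/\fl_{i-1},\qquad
\Lie(T_i/T_{i-1})\to\fl_{i-1}/\fl_{i-2}
\]
induced by $\varphi$. A subgroup $H\subset G$ has an associated graded subgroup $\gr H$. By functoriality of the splitting, the image of $\Lie\gr H$ is graded. Its part of degree $i$ is the image of $\Lie(H\cap G_i)+\Lie(H\cap T_{i+1})$. Hence, for any subspace $\tau\subset\Lie G$,
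\begin{equation}\label{gr}
\dim(\tau\cap\Lie H)\le\dim(\gr\tau\cap\Lie\gr H),\qquad
\dim\gr\varphi(\Lie\gr H)\le\dim\varphi(\Lie H).
\end{equation}
This uses only the inclusions $\varphi(\Lie(G_i+T_{i+1}))\subset\fl_i$.

\emph{Step 2: the graded variety.} Fix a very general point of $V$. Let $W_i$ be the component, through its image, of the fiber of $V/G_{i-1}\to V/G_i$, translated into $G_i/G_{i-1}$. Put $W=\prod W_i$. Take a graded subgroup $H=\prod G_i^+/G_{i-1}$, where $G_{i-1}\subset G_i^+\subset G_i$. Comparing the $i$-th term for $G_\bullet^+$ with the $(i-1)$-th term for $G_\bullet$ gives
\[
0\le\Phi(G^+_\bullet)-\Phi(G_\bullet)=\dim\gr\varphi(\Lie H)-f_W(H).
\]
By \eqref{gr}, applied to $\gr G$ and $\gr\varphi$ filtered by partial products and sums, the right side is nonnegative for all subgroups $H\subset\gr G$. By Lemma~\ref{ax}(2), $\gr\varphi$ is bijective on $\bigoplus\tau_i$, for suitable general tangent spaces $\tau_i$ of the $W_i$.

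Index the filtration so that $\fl_0=0\ne\fl_1$. We may take $G_i=0$ for $i\le0$, which does not change $\Phi$. Then $T_1=0$, so $C=G_1$ is an abelian variety, and $W_1$ is a component of a general fiber of $V\to V/C$. By Poincar\'e reducibility in $G/T_G$, we have $G=C\times G'$ after an isogeny.

The space $\tau_2$ maps bijectively to
\[
\fl_1/\varphi(\tau_1)\ \oplus\ \Big(\bigoplus_{i\ge2}\fl_i/\fl_{i-1}\Big)\Big/\gr\varphi\Big(\bigoplus_{i\ge3}\tau_i\Big).
\]
Let $r$ and $m$ be the dimensions of the two summands. Pulling back their volume forms gives invariant forms $\theta$ and $\eta$ on $G_2/G_1$, with $\theta\wedge\eta\ne0$ on $W_2$. Here $\theta$ is a product of $r$ forms in $F^1\cap\overline{F^1}$, and $\eta$ comes from the abelian quotient.

\emph{Step 3: a residue.} Choose $\overline\cX$ so that the map to the Hilbert scheme of $C$ and the map to a compactification of $V/G_2$ are regular. Arrange also that the map to $V'$ is regular outside a divisor with simple normal crossings. Over the very general point of $V/G_2$ we get a smooth compactification of an open part of $W_2$, transverse to all strata.

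On it, $\eta$ is holomorphic, and $\theta\wedge\eta$ is logarithmic with at most $r$ simultaneous poles. By \cite[\S3.2]{Del}, the class of $\theta\wedge\eta$ in $H^{m+r}$ of the open part is nonzero. It lies in $F^{m+r}\cap\overline{F^r}$, which meets the part of weight $<m+2r$ trivially. So some $r$-fold residue is nonzero.

This residue is $\theta(\lambda_1,\dots,\lambda_r)\,\eta|_{S_2}$. Here $S_2$ is a stratum of codimension $r$, and the cocharacters $\lambda_i$ are the orders of the map to $G'$ along the divisors through $S_2$. Let $S$ be the corresponding stratum of $\overline\cX$. It dominates $V/G_2$. So the $\lambda_i$ lie in $T_2$, and the $\varphi(\lambda_i)$ form a basis of $\fl_1/\varphi(\tau_1)$. This gives (b), with $\fl=\fl_1$. Torsors under tori are Zariski locally trivial, so (a) holds near the generic point of $S$. Since $G_{u(S)}$ maps onto $G/G_2$, we get (d) with the torus $T_2$.

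\emph{Step 4: proof of {\rm(c)}.} Let $\bar\varphi:\Lie(G'/T_2)\to\fq/\fl$ be the induced filtered map. At a general point $s\in S_2$ we have $\eta\ne0$, so $\gr\bar\varphi$ is injective on $\tau=T_sS_2\oplus\bigoplus_{i\ge3}\tau_i$. In particular, $S\to G'/T_2$ is an immersion at $s$.

The space $\gr T_sS$ differs from $\tau$ only in that the $\tau_i$ are replaced by tangent spaces at very general points. This does not increase intersections with graded subgroups. So \eqref{gr} gives, for every subgroup $H\subset G'/T_2$,
\[
\dim(T_sS\cap\Lie H)\le\dim(\tau\cap\Lie\gr H)\le\dim\gr\bar\varphi(\Lie\gr H)\le\dim\bar\varphi(\Lie H).
\]
By Lemma~\ref{ax}(2), $\bar\varphi$ is injective on the general tangent space of $S$. By (b), $\dim S=\dim\fq/\fl$. Shrinking $\cX$ gives (c).
\end{proof}

\section{\bf Proofs of Theorems~\ref{thm-A},~\ref{thm-B}}\label{sec4}

\subsection{The central induction}
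Let $Q$, $\Lambda$ and $\bF$ be as in Subsection~\ref{large}. The induction forces us to allow groups $\Lambda$ that are not discrete. Call a subgroup $Q_1\subset Q$ \emph{special} if
\[
(\Lambda\cap Q_1)\otimes\R=v^{-1}(N_{Q_1})\quad\text{in }\Lambda\otimes\R .
\]
In that case the image of $\Lambda$ meets each bounded subset of $Q/Q_1$ in a finite set.

\begin{thm}\label{main}
Let $\phi:\wt G\to Q$ be a homomorphism with finite kernel on $T_G$ and $\phi(\Gamma_G)\subset\Lambda$. Let $V\subset G$ be irreducible and closed, with $d\phi$ bijective on its general tangent space. Assume that no proper special subgroup contains $\phi(T_{G_V})$. Then, for every $q\in Q$, there is a large family along some $T'$ that is generic in $V$, with
\begin{equation}\label{inv}
N_Q=\phi\big(N_{T'}+\R\,v(\Gamma_{G_V})\big).
\end{equation}
\end{thm}

\begin{proof}
We use induction on $\dim Q$, for all fields at once. The case $Q=0$ is trivial. After translating $V$ and changing $q$, we have $G=G_V$. It suffices to treat an isogenous cover, so we apply Proposition~\ref{stratum} to $d\phi$. Put
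\[
T_\lambda=\lambda(\Gm^r),\qquad\mu=\phi\circ\lambda,\qquad L=\phi(\wt C+T_\lambda)\ne0,\qquad\bar Q=Q/L .
\]
Bars denote images in $\bar Q$, and stars denote sequences indexed by $n$.

\emph{Step 1: solutions on the stratum.} Choose $\zeta^*$ in $\Gm^r$ with $v(\zeta_n)=(n,n^2,\dots,n^r)$. Choose $\gamma^*$ in $\Lambda$ with $\gamma^*-\mu(\zeta^*)$ bounded, and put
\[
\xi=\lim\big(q+\gamma^*-\mu(\zeta^*)\big)\in Q(\bK).
\]
Let $\bar G$ be the quotient of $G'$ by the largest subtorus that $\phi$ maps into $L$. Let $\bar S\subset\bar G$ be the closure of the image of $u(S)$. By (c), $S\to\bar S$ is generically finite. By (c) and (d), $\bar S$ satisfies the hypotheses for $(\bar Q,\bar\Lambda)$, since the preimage in $Q$ of a special subgroup is special.

Apply the induction hypothesis over $\bK$, with $\bar\xi$ in place of $q$. We get a generic large family along a torus $\bar T'$, indexed by $\bar P\subset\bar\Lambda$. After discarding a set that is not large, we lift it to points $s_{\bar\gamma}\in S(\bK)$ and points $\tilde u_{\bar\gamma}\in\wt G'(\bK)$ above $u(s_{\bar\gamma})$.

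The $\tilde u_{\bar\gamma}$ are bounded modulo $T_G$. The analytic space $G'/T_G$ is covered by finitely many compact domains, each contained in a Zariski open set over which $G'$ is a trivial torsor. So, on a large subset, $v(\tilde u_{\bar\gamma})$ is given up to $O(1)$ by valuations of rational functions on $S$. These functions are algebraic over $\bK(\bar S)$. By Proposition~\ref{generic}(2) and Newton polygons, we may shrink $\bar P$ so that the $\tilde u_{\bar\gamma}$ are bounded modulo a subtorus $T''\subset T_G$ that maps isogenously onto $\bar T'$.

Put $T'=T''+T_\lambda$. Then
\begin{equation}\label{NL}
\phi(N_{T'})\cap N_L=\mu(\R^r),\qquad N_L=\mu(\R^r)+\R\,v(\phi(\Gamma_C)).
\end{equation}
By the second equality, the space $\cN$ attached to $T'$ maps onto the one attached to $\bar T'$. So the elements $\gamma$ of a wide enough tube with $\bar\gamma\in\bar P$ form a large set $J$, and large subsets of $J$ have large image in $\bar P$. We write $s_\gamma$ for $s_{\bar\gamma}$.

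\emph{Step 2: solutions near the stratum.} Fix $\gamma\in J$. By (c) and the inverse function theorem, $s_\gamma$ and $\tilde u_{\bar\gamma}$ are limits of bounded sequences $s^*_\gamma$ in $S(\bF)$ and $\tilde u^*_\gamma$ above $u(s^*_\gamma)$, such that
\[
q^*_\gamma:=q+\gamma^*+\gamma-\phi(\tilde u^*_\gamma)\in L .
\]
By \eqref{NL}, we can write $q^*_\gamma=\phi(c_0)+\mu(\zeta_0)$. Here $c_0$ is a sequence in $\wt C$, bounded independently of $\gamma$, and $\zeta_0/\zeta^*$ is bounded in $n$.

For $s\in S$, let $z\mapsto x_s(z)$ be the leaf through $s$ of $\ker(d\phi\circ du\bmod\fl)$, parametrized by the coordinates $z$. Near the origin we identify $G$ with $\wt G$. Using logarithms and a fixed linear section of $\Lie C\oplus\bF^r\to\fl$, write
\[
\phi\big(u(x_s(z))-u(s)\big)=\phi(w_1(z))+\mu(w_2(z)),
\]
with $w_1(0)=0\in C$ and $w_2(0)=1\in\Gm^r$. On a small polydisc, $\zeta=zw_2(z)$ is a coordinate system with $|\zeta_i|=|z_i|$. Its radius can be bounded below on bounded subsets of $S$. The maps
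\[
\zeta\mapsto\big(x_s(z),\,w_1(z)+c\big),\qquad s\in S,\ c\in C,
\]
form a subanalytic family, because near $s$ the leaf is defined by $\phi(u(x)-u(s))\in L$.

Let $H$ be the identity component of the kernel of $\wt C\times\Gm^r\to L$, with projections $\iota$ and $\chi$. By (b), Proposition~\ref{local} applies, with $s=s^*_\gamma$ and $c=-p(c_0)$. For almost all $n$ it gives $h\in H_R$ such that, for $\zeta=\zeta_0\chi(h)$, the point
\[
y^*_\gamma=\big(c_0+\iota(h)-w_1(z),\ \lambda(z)+\tilde u^*_\gamma+u(x_s(z))-u(s)\big)
\]
lies above $V$. By construction,
\[
\phi(y^*_\gamma)=q+\gamma^*+\gamma,
\]
and $y^*_\gamma$ is bounded modulo $T'$ independently of $\gamma$. Write $z^*_\gamma$ for the parameter $z$. Then $z^*_\gamma/\zeta^*$ is bounded in $n$.

\emph{Step 3: their Zariski closure.} Lift these solutions to a space $\cZ$ over $\bF$. The closure in $\cZ$ of the preimage of $V$ has finitely many irreducible components. After shrinking $J$, one of them, $Z$, contains almost all terms of $y^*_\gamma$ for every $\gamma\in J$. So $Z$ contains solutions indexed by a translate of any given finite subset of $J$, all in one tube. Thus it contains a large family. Let $W\subset V$ be as in Proposition~\ref{generic}. By that proposition, it is enough to prove \eqref{inv} and $\phi(\wt G_W)=Q$, since the latter forces $W=V$.

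Let $g=\sum_\alpha g_\alpha(s)z^\alpha$ have coefficients regular on $S$, and converge on a polydisc over each bounded part of $S$. We claim that
\begin{equation}\label{vanish}
g(s^*_\gamma,z^*_\gamma)=0\text{ for a large set of }\gamma\in J\quad\Longrightarrow\quad g=0 .
\end{equation}
If $g\ne0$, take $\alpha$ with $g_\alpha\ne0$ and $(\alpha_r,\dots,\alpha_1)$ lexicographically least. By the choice of $\zeta^*$, the sequence $g(s^*_\gamma,z^*_\gamma)/(z^*_\gamma)^\alpha$ tends to $g_\alpha(s_\gamma)$. By genericity, this limit cannot vanish on a large set. This proves \eqref{vanish}.

Apply \eqref{vanish} to the expansions along the leaves of regular functions on $\cX$. It shows that $W$ dominates $V'$. So $G_W\to G'$ is onto, and $T_G\subset G_W$. Let $C_1$ be the identity component of $G_W\cap C$.

\emph{Step 4: a special subgroup.} The points $y^0_\gamma=\lim(y^*_\gamma-\lambda(\zeta^*))$ satisfy $\phi(y^0_\gamma)=\xi+\gamma$. They form a large family along $T'$ over $\bK$. Apply Proposition~\ref{generic}(1) to a closed analytic set that is minimal among those containing lifts of a large subfamily. After shrinking $J$, we find that the Zariski closure $W_0$ of the $p(y^0_\gamma)$ is irreducible and satisfies its conclusions. Put $G_0=G_{W_0}$. Then $T'\subset G_0\subset G_W$. Let $C_0$ be the identity component of $G_0\cap C$.

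The image of $W_0$ in $G'/T_\lambda$ has the same closure as that of $u(S)$. The map $G_0/(C_0+T_\lambda)\to G'/T_\lambda$ has finite kernel. So $W_0/(C_0+T_\lambda)$ has dimension $\dim S=\dim\bar Q$. By Proposition~\ref{generic}(1), the surjection
\[
\phi(\wt G_0)/\phi(\wt C_0+T_\lambda)\longrightarrow\bar Q
\]
is therefore an isogeny. Now $G_0$ maps onto the subgroup generated by $\bar S-\bar S$. So \eqref{inv} for $\bar S$ gives $N_{\phi(\wt G_0)}=\phi(N_{T'}+\R\,v(\Gamma_{G_0}))$. For $Q_1=\phi(\wt G_0+\wt C_1)$ we obtain
\begin{equation}\label{inv1}
N_{Q_1}=\phi\big(N_{T'}+\R\,v(\Gamma_{G_0+C_1})\big).
\end{equation}
The group $\Lambda\cap Q_1$ contains $\phi(\Gamma_{G_0+C_1})$. It also contains $J-J$, whose real span contains $\cN$. Hence $Q_1$ is special.

\emph{Step 5: conclusion.} The map $\wt G_W/\wt C_1\to\wt G'$ is an isogeny. So there are $e\ge1$ and a homomorphism $\psi:\wt G'\to Q/Q_1$ such that $\psi\circ\mathrm{pr}=e\phi\bmod Q_1$ on $\wt G_W$. The map $\psi$ kills the image of $\wt G_0$. So it kills $T_\lambda$, and $d\psi\circ du$ vanishes on $S$.

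Fix $\gamma\in J$. Modulo $Q_1$, the sequence $\gamma^*$ is bounded, hence takes finitely many values. The terms of $y^*_\gamma$ lie in one coset of $\wt G_W$. So $\psi(\mathrm{pr}\,y^*_\gamma)$ is constant for almost all $n$. The same holds for $\psi(\tilde u^*_\gamma)$, because $\psi$ has zero differential on $S\times_{G'}\wt G'$, and a compact domain has finitely many connected components. The difference of these two sequences tends to $0$, so it is $0$.

This says that the series $\log\psi(u(x_s(z))-u(s))$ vanishes at $(s^*_\gamma,z^*_\gamma)$. Its coefficients are regular on $S$, since $d\psi\circ du$ is algebraic. By \eqref{vanish} it is zero. So $d\psi$ vanishes on $V'$. As $V'-V'$ generates $G'$, we get $\psi=0$.

Hence $\phi(\wt G_W)=Q_1$. This is a special subgroup containing $\phi(T_G)$, so it is $Q$. Finally, \eqref{inv1} gives \eqref{inv}.
\end{proof}

\begin{cor}\label{hom}
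Let $\phi:G^{\an}\to A^{\an}$ be an analytic homomorphism from a semiabelian variety to an abelian variety. Let $V\subset G$ be irreducible and closed, with $d\phi$ surjective on its general tangent space. If $\phi(T_{G_V})$ lies in no proper abelian subvariety, then every fiber of $\phi|_V$ is Zariski dense in $V$.
\end{cor}

\begin{proof}
We may assume $A\ne0$. We need a point of a given fiber in a given dense open set $U\subset V$, so we may extend $\bF$. Divide $G$ by the largest subtorus in $\ker\phi$; the image of $U$ contains a dense open subset of the new $V$.

If $\dim V>\dim A$, cut by a very general hyperplane. The section is irreducible, meets $U$ and keeps the rank condition. It also generates the same subgroup, because it lies in no fiber of any of the countably many nonconstant maps $V\to G/H$. So we may assume $\dim V=\dim A$.

Apply Theorem~\ref{main} to $Q=\wt A$ and $\Lambda=\Gamma_A$. If $Q_1$ is special, then $Q_1/(\Lambda\cap Q_1)$ is proper, so $p(Q_1)$ is an abelian subvariety by GAGA. Thus the hypothesis of Theorem~\ref{main} holds.
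\end{proof}

\subsection{Existential closedness}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Put $\delta(x,a)=p(x)-a$, and let $V$ be free and rotund. If $\delta(T_{G_V})\subset B$, then the image of $G_V$ in $E/\wt B$ contains no torus, so is complete. Hence $B=A$.

Freeness also shows that no nonzero quotient of $A$ has good reduction. So $E$ and $A$ have no common nonzero connected subquotient, and every subgroup $H\subset E\times A$ has the form $H_E\times B$. Then $d\delta(\Lie H)=\Lie(H_E+\wt B)$. Rotundity gives
\[
\dim A/B\le\dim V/(\wt B\times B)\le\dim V/H+\dim(H_E+\wt B)-\dim B .
\]
So $f_V(H)-\dim d\delta(\Lie H)\le\dim V-\dim A$. By Lemma~\ref{ax}(2), $d\delta$ is surjective on the general tangent space of $V$. Corollary~\ref{hom} now applies.

Conversely, suppose that all fibers of $\delta|_V$ are Zariski dense. Then $V/(\wt B\times B)$ maps onto $A/B$. This gives rotundity, by (S1) and Baire's theorem. If the closure of the image of $V$ in $E/\wt B$ is complete, then $V\to A/B$ is algebraic by GAGA. Its fibers are dense, so $B=A$.
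\end{proof}

\subsection{The Picard Theorem}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
The two conditions are necessary, by the argument just given. For sufficiency, we factor $f$ through a semiabelian variety.

Choose a smooth compactification of $V$ whose boundary has simple normal crossings. Let $\omega$ be an invariant $1$-form on $A$. By the logarithmic derivative lemma (\cite{CR}, \cite[\S3.3]{HSX}), its pull-back under any analytic map from a punctured disc has at most a simple pole. Expand $f^*\omega$ in Laurent series on tubular neighborhoods of the boundary \cite[Theorem 1.18]{Kie}, and restrict to transverse discs. We see that $f^*\omega$ has at most simple poles. It is closed, hence logarithmic, and it is algebraic by GAGA. So $df=\varphi\circ d\alpha$, where $\alpha:V\to G$ is the semiabelian Albanese map and $\varphi:\Lie G\to\Lie A$ is linear.

For large $n$, the sum map $V^n\to G$ is dominant. Choose a locally closed subvariety of $V^n$ that is finite \'etale, of degree $e$, over a dense open set $U\subset G$. The trace of $\sum_i f\circ\mathrm{pr}_i$ is an analytic map $U^{\an}\to A^{\an}$ with constant differential $e\varphi$. Its translates differ by constants on their connected overlaps. After adjusting these constants, they glue to an analytic homomorphism $\phi:G^{\an}\to A^{\an}$ with $d\phi=e\varphi$.

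Let $V_1\to V$ be a component of the pull-back of $[e]:G\to G$, with its map $\alpha_1:V_1\to G$. On $V_1$, the maps $f$ and $\phi\circ\alpha_1$ have the same differential, so they differ by a constant. Suppose that $\phi(T_G)\subset B$. Then $G\to A/B$ factors through the abelian variety $G/T_G$, so is algebraic. Hence $f\bmod B$ is algebraic on $V_1$, and so on $V$. By (2), $B=A$. By (1), Corollary~\ref{hom} applies to the closure of $\alpha_1(V_1)$. Thus every fiber of $f$ meets every dense open subset of $V$.
\end{proof}

\begin{thebibliography}{AKM}
\bibitem[AKM]{AKM} V. Aslanyan, J. Kirby, V. Mantova, \emph{A geometric approach to some systems of exponential equations}, arXiv:2105.12679.
\bibitem[Ax71]{Ax71} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971).
\bibitem[Ax72]{Ax72} J. Ax, \emph{Some topics in differential algebraic geometry I}, Amer. J. Math. 94 (1972).
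\bibitem[BPR]{BPR} M. Baker, S. Payne, J. Rabinoff, \emph{On the structure of non-archimedean analytic curves}, Contemp. Math. 605 (2013).
\bibitem[BK]{BK} M. Bays, J. Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory 12 (2018).
\bibitem[Ber]{Ber} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, AMS, 1990.
\bibitem[BL]{BL} S. Bosch, W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991).
\bibitem[BM]{BM} W. D. Brownawell, D. Masser, \emph{Zero estimates with moving targets}, J. London Math. Soc. 95 (2017).
\bibitem[CL]{CL} A. Chambert-Loir, F. Loeser, \emph{A non-archimedean Ax-Lindemann theorem}, Algebra Number Theory 11 (2017).
\bibitem[CR]{CR} W. Cherry, M. Ru, \emph{Rigid analytic Picard theorems}, Amer. J. Math. 126 (2004).
\bibitem[Del]{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
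\bibitem[EV]{EV} S. Eterovi\'c, F. Vermeulen, \emph{Hensel minimality, $p$-adic exponentiation and Tate uniformization}, arXiv:2602.16433.
\bibitem[Ga1]{Ga1} F. Gallinaro, \emph{Solving systems of equations of raising-to-powers type}, arXiv:2103.15675.
\bibitem[Ga2]{Ga2} F. Gallinaro, \emph{Exponential sums equations and tropical geometry}, arXiv:2203.13767.
\bibitem[Hir]{Hir} H. Hirai, \emph{Computing the degree of determinants via discrete convex optimization on Euclidean buildings}, SIAM J. Appl. Algebra Geom. 3 (2019).
\bibitem[HSX]{HSX} D. T. Huynh, R. Sun, S.-Y. Xie, \emph{Big Picard Theorem for jet differentials and non-archimedean Ax-Lindemann Theorem}, arXiv:2012.12656.
\bibitem[Kie]{Kie} R. Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ. Math. IH\'ES 33 (1967).
\bibitem[Lip]{Lip} L. Lipshitz, \emph{Rigid subanalytic sets}, Amer. J. Math. 115 (1993).
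\bibitem[LR1]{LR1} L. Lipshitz, Z. Robinson, \emph{One-dimensional fibers of rigid subanalytic sets}, J. Symbolic Logic 63 (1998).
\bibitem[LR2]{LR2} L. Lipshitz, Z. Robinson, \emph{Dimension theory and smooth stratification of rigid subanalytic sets}, in Logic Colloquium '98, Lect. Notes Log. 13 (2000).
\bibitem[MM]{MM} V. Mantova, D. Masser, \emph{Polynomial-exponential equations -- some new cases of solvability}, arXiv:2303.05592.
\bibitem[Mar]{Mar} F. Martin, \emph{Dimensions in non-Archimedean geometries}, arXiv:1401.6942.
\bibitem[Mur]{Mur} K. Murota, \emph{Computing the degree of determinants via combinatorial relaxation}, SIAM J. Comput. 24 (1995).
\bibitem[Ray]{Ray} M. Raynaud, \emph{1-motifs et monodromie g\'eom\'etrique}, Ast\'erisque 223 (1994).
\bibitem[Thu]{Thu} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne}, thesis, Rennes, 2005.
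\bibitem[Zil]{Zil} B. Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic 132 (2005).
\end{thebibliography}
\end{document}
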